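\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}{Lemma}[section]
\allowdisplaybreaks
\newcommand{\T}{\mathbb{T}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\se}{\mathsf{e}}
\newcommand{\sd}{\mathsf{d}}
\newcommand{\dv}{\operatorname{div}}
\newcommand{\jb}[1]{\langle #1\rangle}

\begin{document}
\title{Almost Sure Global Well-posedness of the Three-dimensional Primitive Equations below the Energy Space}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We consider the three-dimensional viscous primitive equations with periodic initial data of arbitrary size in a Sobolev space $H^s$ of negative order. For $-\frac13<s<0$ we prove that, after the randomization of Burq and Tzvetkov, the problem almost surely has a global solution which is smooth for $t>0$, is unique in a class of Serrin type, and is the limit of the solutions with truncated data. The nonlinear part of this solution can be rougher than the datum. It has every Sobolev regularity below $\frac{s}{1+s}$, and this exponent is optimal. For $s<-\frac13$ a solution in the uniqueness class can almost surely fail to exist, and for $s<-\frac12$ the solutions with truncated data can almost surely be unbounded as distributions.
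\end{abstract}

\section{Introduction}

This paper is concerned with the Cauchy problem for the isothermal primitive equations of the ocean and the atmosphere:
\begin{equation}\label{PE}
\left\{
\begin{aligned}
&\partial_tv-\Delta v+(v\cdot\nabla)v+w\partial_zv+\kappa v^\perp+\nabla P=0
 \quad\text{in }\mathbb{R}_+\times\T^3,\\
&\dv v+\partial_zw=0,\qquad \partial_zP=0,\\
&v\text{ is even and }w\text{ is odd in }z,\\
&v|_{t=0}=f .
\end{aligned}
\right.
\end{equation}
Here $\T=\mathbb{R}/2\pi\mathbb{Z}$ and $(x,z)\in\T^2\times\T$. The unknowns are the horizontal velocity $v=(v_1,v_2)$, the vertical velocity $w$ and the pressure $P$. The constant $\kappa\in\mathbb{R}$ is the Coriolis parameter, and $v^\perp=(-v_2,v_1)$. The operators $\nabla$ and $\dv$ act in $x$ only, while $\Delta=\Delta_x+\partial_z^2$. The parity condition describes a layer $0<z<\pi$ with impermeable, stress-free walls.

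The mathematical theory of these equations was started by Lions, Temam and Wang \cite{LTW}, who constructed global weak solutions for $L^2$ data. Cao and Titi \cite{CT} proved global well-posedness for large $H^1$ data; see also \cite{Ko,KZ}. Much later work has aimed at enlarging the class of data for which the problem is well-posed. Hieber and Kashiwabara \cite{HK} reached $H^{2/p,p}$, and Agresti \cite{Ag} a family of anisotropic Besov spaces of positive order. Ju \cite{Ju} treated data with $f,\partial_zf\in L^2$. Kukavica, Pei, Rusin and Ziane \cite{KPRZ} treated continuous data, and Li and Titi \cite{LT} allowed small bounded discontinuities. Giga, Gries, Hieber, Hussein and Kashiwabara \cite{G1} treated data in $L^\infty_xL^1_z$ whose horizontally discontinuous part is small. A conditional uniqueness criterion is due to Binz and Iida \cite{BI}. Very recently Li, Liu, Titi and Wang \cite{LLTW} proved uniqueness for all $L^2$ data in two dimensions. In all these results the datum is a function. To our knowledge it has remained open whether the three-dimensional problem can be solved, let alone uniquely, for large data of negative regularity.

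Such data are supercritical. The equations with $\kappa=0$ are invariant under the scaling $v\mapsto\lambda v(\lambda^2t,\lambda x,\lambda z)$. The critical Sobolev space is $H^{1/2}$, and the norm of $L^q_tL^p_xL^2_z$ is critical when $\frac1p+\frac1q=\frac14$. Burq and Tzvetkov \cite{BT} showed, for wave equations, that the scaling barrier can be crossed by randomizing the data. Deng and Cui \cite{DC} carried this idea to the periodic Navier--Stokes equations in $H^s$, $-1<s<0$. Randomization makes the free evolution much more integrable, so that after subtracting it one can solve for the remainder, locally in time, by a contraction. Nahmod, Pavlovi\'c and Staffilani \cite{NPS} and Wang and Wang \cite{WW} then obtained global weak solutions for part of this range, without uniqueness in three dimensions.

We apply the same idea to \eqref{PE}. The new difficulty is the term $w\partial_zv$, which contains two derivatives. Heuristically, a wave of horizontal frequency $N$, vertical frequency $1$ and amplitude $N^{|s|}$ lives for a time $N^{-2}$ and displaces the fluid vertically by $N^{|s|-1}$. Waves of vertical frequency above $N^{1-|s|}$ are therefore rearranged completely, and their free evolution does not approximate them. For this reason we subtract the free evolution of only one part of the datum. The other part is propagated by an energy estimate in $L^p_xH^{-r}_z$, which keeps the cancellation in the transport term. Randomization supplies the horizontal integrability that both parts need.

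To state the results we need some notation. All tori carry normalized measure, and $\jb{y}=(1+|y|^2)^{1/2}$. We write $|\cdot|_a$ and $(\cdot,\cdot)_a$ for the norm and the inner product of $H^a(\T)$ in the variable $z$. For a function $v(x,z)$, the quantity $|v|_a$ is a function of $x$, and
\[
\|v\|_{p,a}=\big\||v|_a\big\|_{L^p(\T^2)}
\]
is the norm of $L^p_xH^a_z$. The vertical mean of $v$ is $\bar v$. Let $\cH^s$ be the space of all $v\in H^s(\T^3;\mathbb{R}^2)$ which are even in $z$ and satisfy $\dv\bar v=0$.

The space $\cH^0$ has an orthonormal basis $(\psi_j)_{j\ge1}$ consisting of multiples of
\[
\mathbf{t}\cos(k\cdot x)\cos nz,\qquad \mathbf{t}\sin(k\cdot x)\cos nz,\qquad k\in\mathbb{Z}^2,\ n\ge0 .
\]
Here $\mathbf{t}=k^\perp/|k|$ if $n=0$ and $k\ne0$, and $\mathbf{t}\in\{(1,0),(0,1)\}$ otherwise. We order the basis by increasing $|k|^2+n^2$, and note that $|\psi_j|\le2$. Let $(g_j)$ be independent standard Gaussian variables on a probability space $(\Omega,\mathcal{A},\mathbb{P})$. The \emph{randomization} of $f=\sum\alpha_j\psi_j\in\cH^s$ and its truncations are
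\begin{equation}\label{rand}
f^\omega=\sum_{j\ge1}\alpha_jg_j(\omega)\psi_j,\qquad
f^\omega_J=\sum_{j\le J}\alpha_jg_j(\omega)\psi_j .
\end{equation}
We denote by $v_J$ the global smooth solution of \eqref{PE} with datum $f^\omega_J$.

We call $v$ an \emph{admissible solution} on $(0,T]$ with datum $f$ if it is a smooth solution for $0<t\le T$ and
\begin{itemize}
\item[(a)] $v\in L^q(0,T;L^p_xL^2_z)$ for some finite $p,q$ with $\frac1p+\frac1q<\frac14$;
\item[(b)] $\|v(t)-e^{t\Delta}f\|_{2,-r}\to0$ as $t\to0$, for some $r<\frac12$.
\end{itemize}
Thus (a) is the subcritical condition of Serrin type for these mixed norms. A global admissible solution is one which is admissible on every $(0,T]$. For $-1<s<0$ we put
\[
r_s=\frac{|s|}{1-|s|}.
\]
Note that $r_s>|s|$, and that $r_s<\frac12$ exactly when $s>-\frac13$. Our results are the following.

\begin{theorem}\label{thm1}
Let $-\frac13<s<0$ and $f\in\cH^s$. There is an event $\Sigma$ with $\mathbb{P}(\Sigma)=1$ such that the following assertions hold for every $\omega\in\Sigma$.
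\begin{itemize}
\item[(i)] The problem \eqref{PE} with datum $f^\omega$ has a global admissible solution $v$. Every admissible solution on an interval $(0,T]$ with this datum coincides with $v$.
\item[(ii)] For all $r>r_s$ and $p<\infty$,
\[
v-e^{t\Delta}f^\omega\in C([0,\infty);L^2_xH^{-r}_z),\qquad
\sup_{0<t\le1}t^{r/2}\|v(t)\|_{p,0}<\infty .
\]
\item[(iii)] $v_J\to v$ in $C^\infty_{\rm loc}((0,\infty)\times\T^3)$ as $J\to\infty$.
\end{itemize}
\end{theorem}

\begin{theorem}\label{thm2}
Let $\kappa=0$.
\begin{itemize}
\item[(i)] If $-\frac13<s<0$, there is $f\in\cH^s$ with the following property. Almost surely, for every $r<r_s$, both $v(t)$ and $v(t)-e^{t\Delta}f^\omega$ are unbounded in $H^{-r}(\T^3)$ as $t\to0$. In particular $v\notin L^\infty(0,T;H^s)$ for every $T>0$.
\item[(ii)] If $s<-\frac13$, there is $f\in\cH^s$ such that almost surely \eqref{PE} with datum $f^\omega$ has no admissible solution on any interval.
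\item[(iii)] If $s<-\frac12$, there is $f\in\cH^s$ such that almost surely, for every $T>0$,
\[
\sup_J\sup_{0\le t\le T}\Big|\int_{\T^3}v_J(t)\cdot(0,\cos2z)\,dx\,dz\Big|=\infty .
\]
\end{itemize}
\end{theorem}

{\bf Remark}.\ \ First, no smallness is assumed in Theorem \ref{thm1}, and the randomization does not improve the Sobolev regularity of $f$ (see \cite{BT}). Second, Theorem \ref{thm2}(i) shows that the nonlinear part of the solution cannot be found by a contraction in a subspace of $C([0,T];H^s)$. Third, the proof of Theorem \ref{thm1} applies unchanged if $f\in L^2_xH^{-r_s}_z$ instead of $H^s$; see \eqref{mult}. Taking $s$ near $-\frac13$, we therefore also cover the Gaussian fields $\sum_jg_j(1-\Delta)^{-\alpha/2}\psi_j$ for every $\alpha>1$. Their Sobolev regularity is just below $\alpha-\frac32$. Finally, we do not treat the endpoint $s=-\frac13$. For $-\frac12\le s<-\frac13$, Theorem \ref{thm2} excludes admissible solutions, but it does not exclude that $v_J$ converges to a solution outside this class.

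Several tools come from earlier work. Measuring the difference of two solutions in a norm of negative vertical order is an idea of Iftimie \cite{If} for the anisotropic Navier--Stokes equations. Our $L^p$ energy estimate is modelled on the $L^6$ estimate in \cite{CT}. Theorem \ref{thm2} combines flows with a passive component, as in \cite{DM}, with a transfer from high to low frequencies, as in \cite{BP}.

Below, $A\lesssim B$ means $A\le CB$, where $C$ may depend on $\kappa$ and on the fixed exponents. We write $\|\cdot\|_p$ for Lebesgue norms. Section 2 contains the probabilistic and the trilinear estimates. The two theorems are proved in Section 3.

\section{Preliminaries}

Let $I$ be the Fourier multiplier in $z$ with symbol $(in)^{-1}$ for $n\neq0$ and $0$ for $n=0$. We put
\[
w(u)=-\dv Iu,\qquad B(u,Y)=\sum_{i=1}^2\partial_i(u_iY)+\partial_z\big(w(u)Y\big).
\]
Then \eqref{PE} reads $\partial_tv-\Delta v+B(v,v)+\kappa v^\perp+\nabla P=0$ with $\dv\bar v=0$. The pressure, normalized to have mean zero, is given by
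\begin{equation}\label{press}
-\Delta_xP=\dv\dv\overline{v\otimes v}+\kappa\dv\bar v^\perp .
\end{equation}
We shall often use the bound $|w(u)|_{1-a}\lesssim|\nabla u|_{-a}$.

We quote the global regularity theorem of \cite{CT}, together with the higher order estimates that follow from it (see \cite{Pe,G2} and \cite[Section 3]{LT}).

\begin{lemma}\label{lemCT}
For $f\in\cH^1$ the problem \eqref{PE} has a unique solution in $C([0,\infty);\cH^1)\cap L^2_{\rm loc}([0,\infty);\cH^2)$. It is smooth for $t>0$, and for $t\ge0$ if $f$ is smooth. For $0<\tau<T$ and $m\in\mathbb{N}$, its norm in $C^m([\tau,T]\times\T^3)$ is bounded in terms of $m,\tau,T,\kappa$ and an upper bound for $\|f\|_{H^1}$.
\end{lemma}

We now fix the exponents for Theorem \ref{thm1}. Let $-\frac13<s<0$ and $r_s<r<\rho<\frac12$. Choose $\sigma>|s|$ with $\frac{\sigma}{1-\sigma}<r$, and then $\mu$ with
\begin{equation}\label{par1}
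\sigma/r<\mu<1-\sigma .
\end{equation}
Thus $\nu:=\sigma+\mu<1$ and $\sigma<r\mu<\rho$. Choose $\theta\in(\frac12,1)$ so close to $\frac12$ that $\beta:=\frac{2}{1-\theta}>4$ satisfies $\beta\rho<2$. Finally take $p<\infty$ so large that
\begin{equation}\label{par2}
p\ge\beta+2,\qquad \frac\rho2+\frac1p<\frac1\beta,\qquad |s|+\frac2p\le\sigma .
\end{equation}

We split $f=f^\sharp+f^\flat$, where $f^\sharp$ contains the frequencies $(k,n)$ with $\jb{n}\le\jb{k}^\mu$ and $f^\flat$ contains the others. Let $1_\sharp$ and $1_\flat$ be the indicator functions of these two sets of frequencies. Put
\[
m_1=\jb{n}^{-r}1_\flat,\qquad m_2=\jb{k}^{s}1_\sharp,\qquad m_3=\jb{k}^{s-\mu}\jb{n}1_\sharp,\qquad
\|f\|_X=\sum_{i=1}^3\|m_i(D)f\|_{L^p(\T^3)} .
\]
On the $\flat$ frequencies we have $\jb{(k,n)}\lesssim\jb{n}^{1/\mu}$. On the $\sharp$ frequencies we have $\jb{(k,n)}\lesssim\jb{k}$ and $m_3\le m_2$. Since $r_s<|s|/\mu<r$, it follows that
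\begin{equation}\label{mult}
m_i(k,n)\lesssim\min\big\{\jb{(k,n)}^{s},\ \jb{n}^{-r_s}\big\},\qquad i=1,2,3 .
\end{equation}

\begin{lemma}\label{lemprob}
Let $0\neq f\in\cH^s$. There are $c_1,c_2>0$, independent of $f$, such that for all $K>0$
\[
\mathbb{P}\Big(\sup_J\|f^\omega_J\|_X>K\Big)\le c_1\exp\big(-c_2K^2\|f\|_{H^s}^{-2}\big).
\]
Moreover, almost surely $(f^\omega_J)^\flat\to(f^\omega)^\flat$ in $L^2_xH^{-r}_z$.
\end{lemma}

\begin{proof}
We have $\|\sum c_jg_j\|_{L^q(\Omega)}\lesssim\sqrt q\,(\sum c_j^2)^{1/2}$ for $q\ge2$ (see \cite[Lemma 3.1]{BT}). Each $\psi_j$ is an eigenfunction of $m_i(D)$, and $|\psi_j|\le2$. Hence Minkowski's inequality and \eqref{mult} give
\[
\big\|\,\|f_J^\omega\|_X\big\|_{L^q(\Omega)}\lesssim\sqrt q\,\|f\|_{H^s}\qquad(q\ge p).
\]
The sequence $\|f_J^\omega\|_X$ is a submartingale, so by Doob's inequality the same bound holds for its supremum. Chebyshev's inequality, with $q$ a small multiple of $K^2\|f\|_{H^s}^{-2}$, gives the first assertion. (If this $q$ is less than $p$, the assertion holds by enlarging $c_1$.) The second assertion holds because $\mathbb{E}\|m_1(D)f^\omega\|_2^2<\infty$.
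\end{proof}

\begin{lemma}\label{lemZ}
Let $\|f\|_X\le K$ and $Z=e^{t\Delta}f^\sharp$. For $0<t\le1$ and all $x$,
\begin{equation}\label{Z1}
|Z|_0\lesssim Kt^{-\sigma/2},\qquad |\nabla Z|_0\lesssim Kt^{-(1+\sigma)/2},\qquad |Z|_1\lesssim Kt^{-\nu/2},
\end{equation}
\begin{equation}\label{Z2}
|Z|_{1-r}+t^{\rho/2}|Z|_1\lesssim Kt^{-\mu/2}.
\end{equation}
\end{lemma}

\begin{proof}
For $b\ge0$ and $l\in\{0,1\}$, the kernel of $\nabla^l\jb{\nabla}^be^{t\Delta_x}$ has norm $O(t^{-(l+b)/2-1/p})$ in $L^{p'}(\T^2)$. Also $e^{t\partial_z^2}$ is a contraction of $L^2_z$. We apply these facts to $m_2(D)f$ with $b=|s|$, and to $m_3(D)f$ with $b=|s|+\mu$. Since $\|\cdot\|_{p,0}\le\|\cdot\|_{L^p(\T^3)}$, we get \eqref{Z1} from \eqref{par2}. By interpolation $|Z|_{1-r}\lesssim Kt^{-(\sigma+(1-r)\mu)/2}$. Now \eqref{Z2} follows from $\sigma<r\mu$ and $\sigma<\rho$.
\end{proof}

The remaining lemmas do not depend on the above choice of exponents. For functions of $z$, with $g$ scalar, we define
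\[
Q_a(g;u,h)=\big(\partial_z(uIg),h\big)_{-a}+\big(\partial_z(hIg),u\big)_{-a}.
\]

\begin{lemma}\label{lem1D}
Let $0\le a<\frac12<\theta<1$. Then
\begin{gather}
|gu|_{-a}\lesssim|g|_0|u|_{\theta-a},\label{p1}\\
|gu|_{1-a}\lesssim|g|_{1-a}|u|_{1-a},\qquad |gu|_0\lesssim|g|_{1-a}|u|_0,\qquad |gu|_{-a}\lesssim|g|_1|u|_{-a},\label{p2}\\
|Q_a(g;u,h)|\lesssim|g|_0|u|_{-a}|h|_{\theta-a}.\label{p3}
\end{gather}
\end{lemma}

\begin{proof}
By H\"older's and Sobolev's inequalities, $|uh|_0\lesssim|u|_{\theta-a}|h|_a$. This gives \eqref{p1} by duality. The estimates \eqref{p2} hold because $H^{1-a}(\T)$ is an algebra of bounded functions and $H^1(\T)$ acts on $H^a(\T)$ by multiplication.

For \eqref{p3}, let $\Phi(y)=y\jb{y}^{-2a}$. This function is odd, and so
\[
Q_a(g;u,h)=\sum_{l+m+n=0,\ l\ne0}\frac{\Phi(n)-\Phi(-m)}{n+m}\,\hat g_l\,\hat u_m\cdot\hat h_n .
\]
The quotient is the average of $\Phi'$ over the interval with endpoints $-m$ and $n$, and $|\Phi'(y)|\le\jb{y}^{-2a}$. Let $R=\max\{|m|,|n|\}$. If the interval has length at most $R/2$, then $|y|\ge R/2$ on it. Otherwise we use $\int_{-R}^R\jb{y}^{-2a}dy\lesssim R^{1-2a}$. In both cases the quotient is bounded by $C\jb{R}^{-2a}\le C\jb{m}^{-a}\jb{n}^{-a}$. Young's inequality now gives
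\[
|Q_a(g;u,h)|\lesssim|g|_0|u|_{-a}\sum_n\jb{n}^{-a}|\hat h_n|\lesssim|g|_0|u|_{-a}|h|_{\theta-a}.\qedhere
\]
\end{proof}

The next lemma bounds the transport term without any derivative of the transporting field.

\begin{lemma}\label{lemtr}
Let $0\le a<\frac12<\theta<1$. For smooth $u$, $Y$ and a smooth weight $\chi(x)\ge0$,
\[
\Big|\int_{\T^2}\chi\,\big(B(u,Y),Y\big)_{-a}\,dx\Big|
\lesssim\int_{\T^2}\big(\chi|\nabla Y|_{-a}+|\nabla\chi||Y|_{-a}\big)\,|u|_0\,|Y|_{\theta-a}\,dx .
\]
\end{lemma}

\begin{proof}
The horizontal part of $B$ contributes $-\sum_i\int(u_iY,\partial_i(\chi Y))_{-a}dx$, and we apply \eqref{p1}. The form $Q_a$ is trilinear, symmetric in its last two arguments, and independent of $x$. Hence
\[
\big(\partial_z(w(u)Y),Y\big)_{-a}=-\tfrac12Q_a(\dv u;Y,Y)
=\sum_i\Big[Q_a(u_i;\partial_iY,Y)-\tfrac12\partial_iQ_a(u_i;Y,Y)\Big].
\]
We multiply by $\chi$, integrate the last term by parts, and apply \eqref{p3}.
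\end{proof}

\begin{lemma}\label{lemuniq}
Two admissible solutions on $(0,T]$ with the same datum coincide.
\end{lemma}

\begin{proof}
Let $v^{(1)},v^{(2)}$ be the solutions, with exponents $p_i,q_i$ in (a). Take $a<\frac12$ so close to $\frac12$ that (b) holds with $r=a$ for both, and that $\frac1{p_i}+\frac1{q_i}\le\frac a2$. The difference $V=v^{(1)}-v^{(2)}$ satisfies
\[
\partial_tV-\Delta V+B(v^{(1)},V)+B(V,v^{(2)})+\kappa V^\perp+\nabla(P^{(1)}-P^{(2)})=0 .
\]
Put $E=\|V\|_{2,-a}^2$ and $G=\|\nabla V\|_{2,-a}^2+\|V\|_{2,1-a}^2$. We take the inner product of the equation with $V$ in $L^2_xH^{-a}_z$. The Coriolis term vanishes, and so does the pressure term, since $\dv\bar V=0$.

Let $\theta=1-a$. We estimate $B(v^{(1)},V)$ by Lemma \ref{lemtr} with $\chi=1$. We estimate the horizontal part of $B(V,v^{(2)})$ by an integration by parts and \eqref{p1}. For its vertical part, \eqref{p2} gives
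\[
\big|\big(\partial_z(w(V)v^{(2)}),V\big)_{-a}\big|\le|w(V)v^{(2)}|_0|V|_{1-2a}\lesssim|\nabla V|_{-a}|v^{(2)}|_0|V|_{1-2a}.
\]
Altogether,
\[
\tfrac12E'+G\le E+C\sum_{i=1}^2\int_{\T^2}|v^{(i)}|_0\,|\nabla V|_{-a}\,|V|_{1-2a}\,dx .
\]
By interpolation, $|V|_{1-2a}\le|V|_{-a}^a|V|_{1-a}^{1-a}$. Define $l_i\in(2,\infty)$ by $\frac1{l_i}=\frac12-\frac1{ap_i}$. The Gagliardo--Nirenberg inequality on $\T^2$, applied to the function $|V|_{-a}$, gives $\|V\|_{l_i,-a}\lesssim E^{\frac12-\frac1{ap_i}}G^{\frac1{ap_i}}$. By H\"older's inequality the $i$-th integral is therefore at most
\[
\|v^{(i)}\|_{p_i,0}\,G^{\frac12}\,\|V\|_{l_i,-a}^a\,G^{\frac{1-a}2}
\lesssim\|v^{(i)}\|_{p_i,0}\,E^{\gamma_i}G^{1-\gamma_i},\qquad \gamma_i=\frac a2-\frac1{p_i}\ge\frac1{q_i}.
\]
Young's inequality yields
\[
E'\lesssim\Big(1+\sum_i\|v^{(i)}\|_{p_i,0}^{q_i}\Big)E .
\]
The coefficient is integrable on $(0,T)$ by (a), and $E(t)\to0$ as $t\to0$ by (b). Hence $E=0$.
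\end{proof}

\section{Proofs of Theorems \ref{thm1} and \ref{thm2}}

\textbf{Proof of Theorem \ref{thm1}}:\ \ We use the exponents fixed in \eqref{par1} and \eqref{par2}. In Steps 1 and 2, $f$ is a smooth datum with $\|f\|_X\le K$, where $K\ge1$, and $v$ is the smooth solution given by Lemma \ref{lemCT}. Constants $C_K$ depend on $f$ only through $K$. We write
\[
v=Z+Y,\qquad Z=e^{t\Delta}f^\sharp .
\]
Then $Y(0)=f^\flat$, $\dv\bar Y=0$, and
\begin{equation}\label{Yeq}
\partial_tY-\Delta Y+B(v,Y)+B(v,Z)+\kappa(Y+Z)^\perp+\nabla P=0 .
\end{equation}

\textit{Step 1}:\ \ The a priori estimate. Let $0<t\le1$. The index $a$ will run over $\{r,0\}$, with weights $c_r=1$ and $c_0=t^\rho$. Define the following functions of $(t,x)$:
\[
\se=1+\sum_ac_a|Y|_{-a}^2,\qquad
\sd=\sum_ac_a\big(|\nabla Y|_{-a}^2+|Y|_{1-a}^2\big),\qquad
\chi=\se^{p/2-1}.
\]
Put
\[
\cE(t)=\int_{\T^2}\se^{p/2}dx\ge1,\qquad \cD(t)=\int_{\T^2}\chi\,\sd\,dx .
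\]
Since $|\nabla\se|\le2\se^{1/2}\sd^{1/2}$, we have
\begin{equation}\label{b1}
c_a^{1/2}\big(\chi|\nabla Y|_{-a}+|\nabla\chi||Y|_{-a}\big)\lesssim\chi\,\sd^{1/2}.
\end{equation}
By \eqref{Z1} and $\sigma<\rho$,
\begin{equation}\label{b2}
|v|_0\lesssim Kt^{-\rho/2}\se^{1/2}.
\end{equation}
Moreover $\|\se^{p/4}\|_{H^1(\T^2)}^2\lesssim\cE+\cD$. The Gagliardo--Nirenberg inequality for $\se^{p/4}$ therefore gives
\begin{equation}\label{b3}
\int_{\T^2}\se^{(p+l)/2}dx\lesssim\cE(\cE+\cD)^{l/p}\qquad(0\le l\le p).
\end{equation}

We differentiate $\cE$ and use \eqref{Yeq}. The Laplacian contributes
\[
\sum_ac_a\int\chi(\Delta Y,Y)_{-a}=-\cD+\int\chi(\se-1)-\frac12\int\nabla\chi\cdot\nabla\se\le-\cD+\cE .
\]
Consequently
\[
\frac1p\cE'+\cD\le\cE+I_1+I_2+I_3+I_4,
\]
where
\begin{align*}
I_1&=\frac\rho2t^{\rho-1}\int\chi|Y|_0^2,&
I_2&=-\sum_ac_a\int\chi\big(B(v,Y),Y\big)_{-a},\\
I_3&=-\sum_ac_a\int\chi(\nabla P,Y)_{-a},&
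I_4&=-\sum_ac_a\int\chi\big(B(v,Z)+\kappa Z^\perp,Y\big)_{-a}.
\end{align*}
Let $\eta>0$ be small. We estimate the four terms in turn.

For $I_1$, interpolation between $H^{-r}$ and $H^1$ gives $|Y|_0^2\le\se^{\frac1{1+r}}(t^{-\rho}\sd)^{\frac r{1+r}}$. By Young's inequality,
\[
I_1\le\eta\cD+Ct^{\rho-r-1}\cE .
\]

For $I_2$, we use Lemma \ref{lemtr}, \eqref{b1} and the bound $c_a^{1/2}|Y|_{\theta-a}\le\se^{(1-\theta)/2}\sd^{\theta/2}$. They give
\[
I_2\le C\int\chi|v|_0\,\se^{\frac{1-\theta}2}\sd^{\frac{1+\theta}2}\le\eta\cD+C\int|v|_0^\beta\,\se^{p/2}.
\]
By \eqref{b2} and \eqref{b3} we obtain $I_2\le\eta\cD+C\mathcal{R}$, where
\[
\mathcal{R}=K^\beta t^{-\beta\rho/2}\cE(\cE+\cD)^{\beta/p}.
\]

For $I_3$, recall that $P$ does not depend on $z$ and that $\dv\bar Y=0$. Hence
\[
I_3=(1+t^\rho)\int P\,\bar Y\cdot\nabla\chi\le C\int|P|\chi\,\sd^{1/2}\le\eta\cD+C\|P\|_p^2\,\cE^{1-2/p}.
\]
From \eqref{press}, the Calder\'on--Zygmund inequality, \eqref{b2} and \eqref{b3} with $l=p$,
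\[
\|P\|_p\lesssim\|v\|_{2p,0}^2+\|v\|_{p,0}\lesssim K^2t^{-\rho}\cE^{1/p}(\cE+\cD)^{1/p}.
\]
Since $\beta>4$, it follows that $I_3\le\eta\cD+C\mathcal{R}$.

For $I_4$, we first integrate the horizontal part of $B(v,Z)$ by parts. By \eqref{b1} it contributes at most $C\sum_a\int\chi\,\sd^{1/2}c_a^{1/2}|v\otimes Z|_{-a}$. By \eqref{p2} and Lemma \ref{lemZ},
\[
c_a^{1/2}|v\otimes Z|_{-a}\lesssim c_a^{1/2}\big(|Y|_{-a}|Z|_1+|Z|_0|Z|_{1-a}\big)\lesssim K^2t^{-\nu/2}\se^{1/2}.
\]
For the vertical part the same estimates give
\begin{align*}
c_a\big|\big(\partial_z(w(v)Z),Y\big)_{-a}\big|
&\lesssim c_a\big(|\nabla Y|_{-a}+|\nabla Z|_0\big)|Z|_{1-a}|Y|_{-a}\\
&\lesssim Kt^{-\nu/2}\sd^{1/2}\se^{1/2}+K^2t^{-(1+\nu)/2}\se^{1/2}.
\end{align*}
The Coriolis term contributes $O(Kt^{-\sigma/2}\cE)$. Thus
\[
I_4\le\eta\cD+CK^4t^{-(1+\nu)/2}\cE .
\]

Finally, $C\mathcal{R}\le\eta(\cE+\cD)+C'(K^\beta t^{-\beta\rho/2}\cE)^{p/(p-\beta)}$. Choosing $\eta$ small, we arrive at
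\[
\cE'+\cD\le C_Kt^{-\lambda}\cE^{\frac p{p-\beta}},\qquad
\lambda=\max\Big\{1+r-\rho,\ \frac{\beta\rho p}{2(p-\beta)},\ \frac{1+\nu}2\Big\}.
\]
We have $\lambda<1$ by \eqref{par2}, and $\cE(0)\lesssim K^p$. Hence there is $T_K\in(0,1]$, depending only on $K$, such that
\begin{equation}\label{apriori}
\sup_{0\le t\le T_K}\cE(t)+\int_0^{T_K}\cD\,dt\le C_K,\qquad
\|v(t)\|_{p,0}\le C_Kt^{-\rho/2}\quad(0<t\le T_K).
\end{equation}

\textit{Step 2}:\ \ Behaviour at $t=0$. Let $[\cdot,\cdot]$ be the inner product of $L^2_xH^{-r}_z$. We repeat the computation of Step 1 with the weight $\chi=1$, keeping only $a=r$. Then $I_1$ is absent and $I_3=0$, while the estimates of $I_2$ and $I_4$ involve only the part $a=r$ of $\sd$. Since $\beta+2\le p$, we get from \eqref{b2} and \eqref{apriori}
\begin{equation}\label{c1}
\frac d{dt}\|Y\|_{2,-r}^2\le C\int|v|_0^\beta\,\se\,dx+C_Kt^{-\lambda}\le C_Kt^{-\lambda}\qquad(0<t\le T_K).
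\end{equation}
Next let $\psi\in\cH^0$ be smooth. In \eqref{Yeq} we have $B(v,Y)+B(v,Z)=B(v,v)$. Moving the derivatives onto $\psi$, we find
\[
\big|[\partial_tY,\psi]\big|\le C_\psi\big(\|Y\|_{2,-r}+\|v\|_2+\|v\|_2^2+\|w(v)\|_2\|v\|_2\big).
\]
Here $\|v\|_2\le C_Kt^{-\rho/2}$ and $\|w(v)\|_2\lesssim\cD^{1/2}+Kt^{-(1+\sigma)/2}$. As $\sigma+\rho<1$, integration in time gives
\begin{equation}\label{c2}
\big|[Y(t)-f^\flat,\psi]\big|\le C_{K,\psi}\,t^{(1-\sigma-\rho)/2}.
\end{equation}
We insert \eqref{c1} and \eqref{c2} into the identity
\[
\|Y(t)-f^\flat\|_{2,-r}^2=\|Y(t)\|_{2,-r}^2-\|f^\flat\|_{2,-r}^2-2[Y(t)-f^\flat,f^\flat].
\]
For $0<t\le T_K$ this yields
\begin{equation}\label{c3}
\|Y(t)-f^\flat\|_{2,-r}^2\le C_Kt^{1-\lambda}+C_{K,\psi}\,t^{(1-\sigma-\rho)/2}+C_K\|f^\flat-\psi\|_{2,-r}.
\end{equation}

\textit{Step 3}:\ \ Passage to the limit. Now let $f\in\cH^s$. By Lemma \ref{lemprob}, for almost every $\omega$ there is $K\geq 1$ such that $\|f_J^\omega\|_X\le K$ for all $J$, and $(f^\omega_J)^\flat\to(f^\omega)^\flat$ in $L^2_xH^{-r}_z$. We fix such an $\omega$ and apply Steps 1 and 2 to $v_J=Z_J+Y_J$.

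We have $t^\rho\|Y_J\|_{H^1}^2\le\cD$. So by \eqref{apriori} and \eqref{Z1}, for each $\tau\le T_K/2$ there are times $t_J\in(\tau,2\tau)$ at which $\|v_J(t_J)\|_{H^1}$ is bounded independently of $J$. By Lemma \ref{lemCT}, the sequence $(v_J)$ is bounded in $C^m([3\tau,T]\times\T^3)$ for all $m$ and $T$. Hence every subsequence has a further subsequence converging in $C^\infty_{\rm loc}((0,\infty)\times\T^3)$ to a smooth global solution $v$.

By \eqref{apriori}, $\|v(t)\|_{p,0}\le C_Kt^{-\rho/2}$ for $t\le T_K$. By \eqref{par2} we can choose $q$ with $\frac\rho2<\frac1q<\frac14-\frac1p$, and then (a) holds.

In \eqref{c3} we let first $J\to\infty$, then $t\to0$, and finally $\psi\to(f^\omega)^\flat$. This shows that
\[
v(t)-e^{t\Delta}(f^\omega)^\sharp\to(f^\omega)^\flat\quad\text{in }L^2_xH^{-r}_z\quad\text{as }t\to0 .
\]
The function $e^{t\Delta}(f^\omega)^\flat$ has the same limit, so (b) holds. Thus $v$ is admissible. By Lemma \ref{lemuniq} it is unique, and therefore the whole sequence $v_J$ converges. This proves (i) and (iii).

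The exponents $r<\rho$ may be taken arbitrarily close to $r_s$, and $p$ arbitrarily large. Intersecting countably many events of probability one, we obtain (ii). This completes the proof of Theorem \ref{thm1}.

\bigskip
\textbf{Proof of Theorem \ref{thm2}}:\ \ From now on $\sigma=|s|$. Since the spaces $\cH^s$ increase as $s$ decreases, it is enough to consider two cases:
\[
\text{Case A: }0<\sigma<\tfrac12\ \text{ for (i) and (ii)},\qquad
\text{Case B: }\tfrac12<\sigma<1\ \text{ for (iii)}.
\]
Put $N_j=2^{j!}$, so that $N_{j-1}=N_j^{1/j}$. Let $M_j=\lfloor j^{-7}N_j^{1-\sigma}\rfloor$ in Case A and $M_j=1$ in Case B. Choose $j_0$ such that $M_j\ge1$ for $j\ge j_0$; all sums below start at $j_0$. We take
\[
f=\sum_jj^{-1}N_j^\sigma\big(\cos(N_jx_1)\cos z,\ \sin(N_jx_1)\cos(M_jz)\big)\in\cH^s .
\]
Then
\[
f^\omega=\sum_j\big(a_j\cos(N_jx_1)\cos z,\ b_j\sin(N_jx_1)\cos(M_jz)\big),
\]
where $a_j$ and $b_j$ are $j^{-1}N_j^\sigma$ times standard Gaussian variables. By the Borel--Cantelli lemma, almost surely
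\begin{equation}\label{ab}
j^{-3}N_j^\sigma\le|a_j|,\,|b_j|\le N_j^\sigma\qquad\text{for all large }j .
\end{equation}
We fix such an $\omega$. Constants may now depend on $\omega$, but not on $j$.

\textit{Step 1}:\ \ Reduction to a linear equation. Let
\[
F(t,x_1)=\sum_ia_ie^{-(N_i^2+1)t}\cos(N_ix_1).
\]
For $t\le1$ we have $\|F\|_\infty\lesssim t^{-\sigma/2}$ and $\|\partial_1F\|_\infty\lesssim t^{-(1+\sigma)/2}$. The field $(F\cos z,0)$ solves the heat equation, and its vertical velocity is $-\partial_1F\sin z$. Its nonlinear term is $(F\partial_1F,0)$, which is the gradient of a function of $x_1$. So it solves \eqref{PE}. In Case A it is admissible, because $\sigma<\frac12$.

In Case A, let $v$ be an admissible solution on $(0,T]$ with datum $f^\omega$. Its translates in $x_2$ are admissible with the same datum. By Lemma \ref{lemuniq}, $v$ does not depend on $x_2$. Then $(v_1,0)$ is an admissible solution with datum $(f^\omega_1,0)$, and Lemma \ref{lemuniq} gives $v_1=F\cos z$. Therefore
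\begin{equation}\label{lin}
\partial_tv_2+Lv_2=\Delta v_2,\qquad L=F\cos z\,\partial_1-\partial_1F\sin z\,\partial_z .
\end{equation}
The operator $L$ is antisymmetric in $L^2$.

In Case B, let $v$ be the smooth solution whose datum consists of the terms of $f^\omega$ with index $i\le j$. This is one of the $v_J$. By Lemma \ref{lemCT} the same conclusions hold, with all sums over $i$ restricted to $i\le j$.

\textit{Step 2}:\ \ A lower bound. Let $j$ be large, $m=M_j+1$ and $\varepsilon_j=mN_j^{\sigma-1}=O(j^{-7})$. In Case A let $\frac12m^{-2}\le t\le m^{-2}$, and in Case B let $t=N_j^{-2}$. In both cases $N_j^{-2}\le t\le m^{-2}$. Writing $\langle\cdot,\cdot\rangle$ for the $L^2(\T^3)$ inner product, we claim that
\begin{equation}\label{low}
|\langle v_2(t),\cos mz\rangle|\gtrsim j^{-6}\varepsilon_jN_j^\sigma .
\end{equation}
Note that the right side is at least $N_j^c$ for some $c>0$.

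Let $\varphi(\tau)$, $0<\tau\le t$, solve the adjoint problem
\[
-\partial_\tau\varphi=\Delta\varphi+L\varphi,\qquad\varphi(t)=\cos mz .
\]
Then $\|\varphi\|_2\le1$. For every integer $l\geq 1$, an energy estimate in $L^2_xH^l_z$ gives
\[
-\frac12\frac d{d\tau}\|\varphi\|_{2,l}^2+\|\partial_1\varphi\|_{2,l}^2
\lesssim\|F\|_\infty\|\partial_1\varphi\|_{2,l}\|\varphi\|_{2,l}+\|\partial_1F\|_\infty\|\varphi\|_{2,l}^2 .
\]
Since $\|F\|_\infty^2+\|\partial_1F\|_\infty$ is integrable on $(0,1)$, we get $\|\varphi(\tau)\|_{2,l}\le C_lm^l$.

By \eqref{lin}, $\langle v_2(\tau),\varphi(\tau)\rangle$ does not depend on $\tau$. Using condition (b) and the bound on $\|\varphi\|_{2,1}$, we obtain
\begin{equation}\label{dual}
\langle v_2(t),\cos mz\rangle=\lim_{\tau\to0}\sum_ib_ie^{-(N_i^2+M_i^2)\tau}\big\langle\sin(N_ix_1)\cos(M_iz),\varphi(\tau)\big\rangle .
\end{equation}
The terms with $i<j$ add up to $O(N_j^{1/j})$. The terms with $i>j$ occur only in Case A. They add up to at most $C_l\sum_{i>j}N_i^\sigma(m/M_i)^l$, which is $O(1)$ if $l(1-\sigma)>1+\sigma$, because $m\le N_i^{1/i}$. Both contributions are negligible in \eqref{low}.

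For the term $i=j$ we write $\varphi=\varphi^0+\varphi^1+\varphi^2$. Here $\varphi^0=e^{-m^2(t-\tau)}\cos mz$, and $\varphi^1$ solves $-\partial_\tau\varphi^1=\Delta\varphi^1+L\varphi^0$ with $\varphi^1(t)=0$. Explicitly,
\[
\varphi^1=\sum_{i,\pm}c_{i,\pm}(\tau)\sin(N_ix_1)\cos((m\pm1)z),
\]
\[
c_{i,\pm}(\tau)=\pm\frac m2a_iN_i\int_\tau^te^{-(N_i^2+(m\pm1)^2)(\tau'-\tau)}\,e^{-(N_i^2+1)\tau'}\,e^{-m^2(t-\tau')}\,d\tau' .
\]
Put $h_i=N_i^{1+\sigma}\min\{t,N_i^{-2}\}$ and $h=\sum_ih_i$. Our choice of $t$ gives $h\lesssim N_j^{\sigma-1}+tN_{j-1}^2\lesssim N_j^{\sigma-1}$. From the formula for $c_{i,\pm}$,
\begin{equation}\label{cc}
|c_{i,\pm}(\tau)|\lesssim mh_ie^{-N_i^2\tau},\qquad |c_{j,-}(0)|\gtrsim m|a_j|N_j^{-1}.
\end{equation}
For the lower bound we keep only $0\le\tau'\le N_j^{-2}$, where all three exponents are bounded.

The remainder solves $-\partial_\tau\varphi^2=\Delta\varphi^2+L\varphi^2+L\varphi^1$ with $\varphi^2(t)=0$. Hence $\|\varphi^2(\tau)\|_2\le\int_0^t\|L\varphi^1\|_2\,d\tau'$. We have $\int_0^t\|\partial_1F\|_\infty\,d\tau\lesssim h$, and for each $i$
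\[
\int_0^t\|F\|_\infty N_ie^{-N_i^2\tau}d\tau\lesssim\sum_{i'}N_{i'}^\sigma N_i\min\{t,N_i^{-2},N_{i'}^{-2}\}\lesssim h_i+\sum_{i'\ge i}h_{i'}\lesssim h .
\]
Together with \eqref{cc}, these bounds give
\[
\|\varphi^2(\tau)\|_2\lesssim m^2h^2\lesssim\varepsilon_j^2 .
\]
Since $\varphi^0$ does not depend on $x_1$ and $m-1=M_j$, the term $i=j$ in \eqref{dual} equals
\[
\tfrac14b_jc_{j,-}(0)+O(\varepsilon_j^2N_j^\sigma)+o(1)\qquad\text{as }\tau\to0 .
\]
By \eqref{ab} and \eqref{cc}, $|b_jc_{j,-}(0)|\gtrsim j^{-6}\varepsilon_jN_j^\sigma$. Since $\varepsilon_j=O(j^{-7})$, this proves \eqref{low}.

\textit{Step 3}:\ \ Conclusion. In Case A we have $\varepsilon_j\ge j^{-7}$ and $m=N_j^{1-\sigma+o(1)}$. So \eqref{low} says that
\[
|\langle v_2(t),\cos mz\rangle|\ge m^{r_s-o(1)}\qquad\text{for }\tfrac12m^{-2}\le t\le m^{-2},
\]
where $o(1)\to0$ as $j\to\infty$. The function $e^{t\Delta}f^\omega$ has no Fourier mode independent of $x$. Hence at these times both $v(t)$ and $v(t)-e^{t\Delta}f^\omega$ have norm at least $m^{r_s-r-o(1)}$ in $H^{-r}(\T^3)$. This proves (i).

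If $\frac13<\sigma<\frac12$, then $r_s>\frac12$, and
\[
\int_0^T\|v\|_2^4\,dt\ge m^{4r_s-2-o(1)}\to\infty\qquad(j\to\infty).
\]
But (a) implies $v\in L^4(0,T;L^2)$. So no admissible solution exists, which proves (ii).

In Case B we have $m=2$, and \eqref{low} gives
\[
|\langle v_2(N_j^{-2}),\cos2z\rangle|\gtrsim j^{-6}N_j^{2\sigma-1}\to\infty .
\]
This proves (iii) and completes the proof of Theorem \ref{thm2}.

\end{document}
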